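\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Fate and nonlinear stability of a Universe with a non-minimally coupled scalar field and interacting dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the future of a Universe that contains a non-minimally coupled scalar field, a dark matter field with mass proportional to it, baryons and radiation. The potential is $K/\phi^\alpha$ and the curvature coupling is $\xi<0$. If $|\xi|(\alpha^2+8\alpha+4)<2$, every expanding flat Robertson-Walker solution ends in eternal acceleration, and its deceleration parameter has an explicit limit that does not depend on the initial conditions. If the inequality is reversed, no such solution accelerates forever. The main result is that, throughout the accelerating range, these solutions are future stable under small nonlinear perturbations of all the fields, with no symmetry assumed. The dark matter obeys its exact Klein-Gordon equation, although the ratio of its mass to the expansion rate diverges.
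\end{abstract}

\section{Introduction}

Observations of type Ia supernovae indicate that the cosmic expansion is accelerating. Recent data have renewed the interest in explaining this by a scalar field that couples to the curvature \cite{Wolf} or to the dark matter \cite{GZA}.

Binder and Kremer \cite{BK} combined the two couplings, taking the dark matter mass proportional to the scalar field as in \cite{AC,FP}. They treated the dark matter as a homogeneous fluid and found numerical solutions that pass from deceleration to acceleration at the observed red-shift. They also reported a strong dependence on the initial conditions. This leaves open whether the acceleration occurs for all initial conditions, whether it lasts, and whether it survives inhomogeneities.

The power-law solutions of non-minimally coupled fields, and their local stability among homogeneous solutions, are known \cite{Uzan,Amendola,HW}. Bieli \cite{Bieli} obtained global results for homogeneous models with other potentials. Without symmetry, the closest result is Ringstr\"om's \cite{Ri09}, which extends \cite{HR}: for one minimally coupled field with an exponential potential, the solutions $a=t^p$ are future stable for all $p>1$. Luo and Isenberg \cite{LI} added a Maxwell field, and Bernhardt \cite{Be} treated the single field for $2/3<p<1$. Stability with dust \cite{HS} or radiation \cite{LV} is known for a positive cosmological constant. Massive scalar fields have been treated near de Sitter space \cite{Ri08}, where the ratio $m/H$ of mass to expansion rate is bounded, and near the Milne model \cite{Wang,FW}, where the mass is constant and the spatial curvature is negative.

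In this work we answer the three questions for the action of \cite{BK} with $\xi<0$, keeping all four constituents. To our knowledge, this is the first proof of nonlinear stability for accelerated power-law expansion in the presence of a Klein-Gordon field with $m/H\to\infty$. The difficulty is that a spatial derivative of the mass, or of the lapse, enters the equations multiplied by $m/H$. We remove these terms by choosing the time so that the product of lapse and mass is constant. We borrow two techniques: the treatment of dust through the Bianchi identities \cite{Fr,CBY,CBF}, and the interpolation between a sharp low-order estimate and a crude high-order one \cite{FRS}.

Section 2 gives the field equations. Section 3 deals with the homogeneous solutions and section 4 with their perturbations, and section 5 collects the conclusions. We set $8\pi G=c=\hbar=1$ and use the signature $(-,+,+,+)$, opposite to that of \cite{BK}.

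\section{Field equations}

In terms of the physical (Jordan) metric $g^J$, the Lagrangian is
\begin{equation}
\tfrac12FR-\tfrac12(\partial\phi)^2-K\phi^{-\alpha}-\tfrac12(\partial\chi)^2-\tfrac12\zeta^2\phi^2\chi^2+\mathcal L_B+\mathcal L_R ,
\end{equation}
where $F=1+s\phi^2$, $s=-\xi$, and $s,K,\alpha,\zeta,\phi$ are positive. The baryons are dust and the radiation is a perfect fluid with pressure $\rho_R/3$. Both are minimally coupled to $g^J$.

We work with the Einstein metric $g=Fg^J$, to which all densities and velocities refer, and with the field $\sigma$ defined by $d\sigma/d\phi=[1+s(1+6s)\phi^2]^{1/2}/F$. The potential becomes $U=K\phi^{-\alpha}F^{-2}$ and the dark matter mass becomes $m=\zeta\phi F^{-1/2}$. With $y=\phi^{-2}$ we have $m=\zeta(y+s)^{-1/2}$ and
\begin{gather}
\beta:=\frac12\frac{d\ln F}{d\sigma}=\frac{s}{\sqrt{y+s(1+6s)}},\qquad
\mu:=\frac{d\ln m}{d\sigma}=\frac{y}{\sqrt{y+s(1+6s)}},\nonumber\\
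\ell:=-\frac{d\ln U}{d\sigma}=(\alpha+4)\beta+\alpha\mu,\qquad \frac{dy}{d\sigma}=-2(\beta+\mu)y. \label{coef}
\end{gather}
These functions are smooth at $y=0$. There $\mu$ vanishes, and $\beta,\ell,m$ take the values
\begin{equation}
\kappa=\sqrt{\frac{s}{1+6s}}<\frac1{\sqrt6},\qquad \lambda=(\alpha+4)\kappa,\qquad m_0=\frac\zeta{\sqrt s}.
\end{equation}
The inequality $\lambda^2<2$ is equivalent to $s(\alpha^2+8\alpha+4)<2$.

Put $P_a=\nabla_a\sigma$, $X_a=F^{-1/2}\nabla_a\chi$ and $X_*=F^{-1/2}m\chi$. Let $u$ be the baryon velocity, and let $w$ be the radiation velocity multiplied by $\rho_R^{-1/4}$. The field equations are
\begin{gather}
R_{ab}=P_aP_b+X_aX_b+(U+\tfrac12X_*^2)g_{ab}+\rho_B(u_au_b+\tfrac12g_{ab})+T^R_{ab},\label{ein}\\
\nabla^aP_a=f:=-\ell U-\beta\rho_B-\beta X^aX_a+(\mu-\beta)X_*^2,\label{sig}\\
\begin{gathered}
\nabla^aX_a=mX_*+\beta P^aX_a,\qquad \nabla_{[a}X_{b]}=-\beta P_{[a}X_{b]},\\
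\nabla_aX_*=mX_a+(\mu-\beta)P_aX_*,
\end{gathered}\label{kg}\\
\nabla_uu_a=\beta(P_a+u_a\,u\!\cdot\!P),\qquad \nabla_u\rho_B=-\rho_B(\nabla\!\cdot\!u+\beta\,u\!\cdot\!P),\label{dust}\\
A^{abc}\nabla_aw_c=0,\qquad A^{abc}=\frac{6w^aw^bw^c}{-w\cdot w}+g^{ab}w^c+g^{bc}w^a+g^{ca}w^b.\label{rad}
\end{gather}
Here $T^R_{ab}=\frac43\rho_R^{3/2}w_aw_b+\frac13\rho_Rg_{ab}$ with $\rho_R=(w\cdot w)^{-2}$, and (\ref{rad}) is $\nabla^aT^R_{ab}=0$ in the form used in \cite{GL}. The tensor $A$ is symmetric, traceless and homogeneous of degree one in $w$. In a frame with $w=e_0$ one has $A^{0bc}=\mathrm{diag}(3,1,1,1)$, so (\ref{rad}) is symmetric hyperbolic.

The local Cauchy problem is solved by Choquet-Bruhat's argument for dust \cite{CB,CBF}. In wave coordinates one applies $\nabla_u$ to (\ref{ein}) and (\ref{sig}) and eliminates $\nabla_u\rho_B$ by (\ref{dust}). This gives strictly hyperbolic third-order equations for $g$ and $\sigma$. The energy estimates close, for large $j$, with $g,\sigma,\chi\in H^{j+1}$, $u,w\in H^j$ and $\rho_B\in H^{j-1}$. We shall use the standard consequences: smooth data satisfying the constraints have a geometrically unique smooth development, which depends continuously on the data over compact time intervals.

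The deceleration parameter $q$ will always be the physical one, measured by the baryons with the metric $g^J$. Their velocity is $u_J=F^{1/2}u$ and their expansion is $\Theta=F^{1/2}\vartheta$, where $\vartheta=\nabla\cdot u-3\beta\,u\cdot P$. Hence
\begin{equation}
q:=-1-\frac{3u_J(\Theta)}{\Theta^2}=-1-\frac{3[u(\vartheta)+\beta\vartheta\,u\cdot P]}{\vartheta^2}.\label{q}
\end{equation}
This is the usual parameter in a Robertson-Walker Universe.

\section{Homogeneous Universe}

Let $g=-dt^2+a^2d\mathbf x^2$, $H=\dot a/a$ and $\rho_\chi=\frac12(X_0^2+X_*^2)$. Then $\rho_B\propto a^{-3}F^{-1/2}$, $\rho_R\propto a^{-4}$ and
\begin{gather}
3H^2=\tfrac12\dot\sigma^2+U+\rho_\chi+\rho_B+\rho_R,\qquad
-2\dot H=\dot\sigma^2+X_0^2+\rho_B+\tfrac43\rho_R,\label{fried}\\
\ddot\sigma+3H\dot\sigma=\ell U+\beta\rho_B-\beta X_0^2+(\beta-\mu)X_*^2,\label{hsig}\\
\dot X_0=-mX_*-(3H-\beta\dot\sigma)X_0,\qquad \dot X_*=mX_0+(\mu-\beta)\dot\sigma X_*.\label{hkg}
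\end{gather}
We write $x=\dot\sigma/H$, $\eta=-\dot H/H^2$ and $\Omega_i=\rho_i/3H^2$, with $\rho_U=U$. A prime denotes $d/d\ln a$. The physical scale factor $a_J=aF^{-1/2}$ changes at the rate $aH(1-\beta x)$ in physical time. Since $|\beta x|\le\sqrt6\kappa<1$, the two metrics expand together, and
\begin{equation}
q=\frac1{1-\beta x}\left[\eta-1+\frac{(\beta x)'}{1-\beta x}\right].\label{hq}
\end{equation}

\begin{theorem}
Every flat Robertson-Walker solution with $\rho_B,\rho_R\ge0$ that expands at one instant exists and expands for all later $t$, and $a,\phi\to\infty$.

(a) If $\lambda^2<3$, then $x\to\lambda$, $\Omega_\chi,\Omega_B,\Omega_R\to0$, and
\begin{equation}
q\to q_\infty=\frac{\lambda^2/2-1}{1-\kappa\lambda}=\frac{s(\alpha^2+8\alpha+4)-2}{2[1+(2-\alpha)s]}.\label{qinf}
\end{equation}

(b) If $\lambda^2>2$, there are arbitrarily late times at which $q>0$.
\end{theorem}

\noindent\emph{Proof.} $H$ decreases, so each term of the Friedmann equation is bounded to the future. The bound on $U$ keeps $\phi$ away from zero. Thus $\beta$, $\ell$ and $m$ lie between positive constants, and $\mu$ is bounded. On finite intervals $\sigma$ is bounded, so $U$ and $H$ stay positive and the solution is global. From $\dot H\ge-3H^2$ we get $a\to\infty$.

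Suppose that $H\to H_\infty>0$. The function $\dot H$ is integrable and has a bounded derivative, so $\dot\sigma,X_0,\rho_B,\rho_R\to0$. As $\ddot X_0$ is bounded, also $\dot X_0\to0$, and (\ref{hkg}) gives $X_*\to0$. Then $U\to3H_\infty^2$ and $\ddot\sigma=\ell U+o(1)$, which contradicts $\dot\sigma\to0$. Therefore $H\to0$, $U\to0$, $\phi\to\infty$ and $H/m\to0$.

The oscillations of $\chi$ are handled with the identity
\begin{equation}
(X_0X_*)^{\textstyle\cdot}=m(X_0^2-X_*^2)+O(H)X_0X_*.\label{vir}
\end{equation}
It shows that $\tilde\rho=\rho_\chi+[3H+(\mu-2\beta)\dot\sigma]X_0X_*/2m$ obeys $\tilde\rho'=[-3+\mu x+O(H/m)]\tilde\rho$. Consequently
\begin{equation}
\rho_\chi\le a^{-3+o(1)}.\label{dil}
\end{equation}
With $\Delta=(X_0^2-X_*^2)/6H^2$, equations (\ref{fried}) and (\ref{hsig}) give
\begin{gather}
3-\eta=3\Omega_U+\tfrac32(\Omega_\chi+\Omega_B-\Delta)+\Omega_R,\qquad (\ln\Omega_U)'=2\eta-\lambda x+o(1),\nonumber\\
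x'=-(3-\eta)x+3\lambda\Omega_U+3\kappa\Omega_B-6\kappa\Delta+o(1).\label{x}
\end{gather}

For (a) we use $\mathcal M=\Omega_U/(6-\lambda x)^2$, a function of the kind familiar from pure exponential potentials \cite{AUW}. Note that
\[
(6-\lambda x)^2=(6-\lambda^2)(6-x^2)+6(x-\lambda)^2 .
\]
Together with (\ref{x}) and $\Omega_U=1-x^2/6-\Omega_\chi-\Omega_B-\Omega_R$, this yields
\begin{gather*}
(\ln\mathcal M)'=\frac{6\mathcal D+(18-12\kappa\lambda)\Delta}{6-\lambda x}+o(1),\\
\mathcal D=(x-\lambda)^2+(3-\lambda^2)(\Omega_\chi+\Omega_B)+\kappa\lambda\Omega_B+(4-\lambda^2)\Omega_R .
\end{gather*}
By (\ref{vir}), $I=X_0X_*/6mH$ satisfies $I\to0$ and $I'=\Delta+o(1)$. Since $x'$ is bounded, $L=\ln\mathcal M-(18-12\kappa\lambda)I/(6-\lambda x)$ satisfies
\[
L'=\frac{6\mathcal D}{6-\lambda x}+o(1).
\]
The variables $(x,\Omega_i)$ range over a compact set. On it, $\mathcal M$ attains its maximum $\mathcal M_0=1/[6(6-\lambda^2)]$ only at the point $x=\lambda$, $\Omega_\chi=\Omega_B=\Omega_R=0$, which is also the only zero of $\mathcal D\ge0$. So for each $\ve>0$, at late times, $L'$ exceeds a positive constant whenever $L\le\ln\mathcal M_0-\ve$. It follows that $\mathcal M\to\mathcal M_0$ and that the solution tends to this point. Then $\eta\to\lambda^2/2$ and $x'\to0$, and (\ref{hq}) gives (\ref{qinf}).

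For (b), suppose that $q\le0$ at all late times. Then $aH$ is bounded below by a positive constant. By (\ref{dil}) and the dilution laws, $\Omega_\chi,\Omega_B,\Omega_R\to0$, so that $x'=(3-x^2/2)(\lambda-x)+o(1)$. Choose $x_1$ with $\sqrt2<x_1<\min(\lambda,\sqrt6)$. At late times $x'$ exceeds a positive constant on $[-x_1,x_1]$, so eventually $|x|\ge x_1$. Then $\eta\ge x_1^2/2>1$ and $aH\to0$, a contradiction. \hfill$\square$

\medskip
The theorem also holds for the pressureless fluid integrated in \cite{BK}. That model results from replacing $X_0^2$ and $X_*^2$ in (\ref{fried}) and (\ref{hsig}) by a density proportional to $m/a^3$, and the same proof applies with $\Delta=I=0$.

\section{Inhomogeneous Universe}

From now on $\lambda^2<2$ and $p=2/\lambda^2>1$. Space is a torus $\mathbb T^3$, and $I,J,K,L$ are spatial frame indices. The symbol $t$ will denote a new time function.

\begin{theorem}
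There is an integer $n_1$ with the following property. Take any expanding flat Robertson-Walker solution with $\rho_B,\rho_R>0$, and any smooth data that satisfy the constraints and are sufficiently close to its data in $H^{n_1}(\mathbb T^3)$. Then the development of these data is future causally geodesically complete for $g^J$. Beyond a Cauchy surface it is $[t_0,\infty)\times\mathbb T^3$, with
\begin{equation}
g=-N^2dt^2+\bar g_t,\qquad N=m_0/m.\label{gauge}
\end{equation}
The following limits as $t\to\infty$ are uniform in space.

(a) $q\to q_\infty<0$, the second fundamental form obeys $tk_{IJ}\to p\,\delta_{IJ}$, and $t^2\rho_B,t^2\rho_R\to0$.

(b) $t^{-2p}\bar g_t$ converges to a Riemannian metric.

(c) $t^{3p/2}e^{-im_0t}(X_0+iX_*)$ converges and $t^{3p/2}X_I\to0$. In particular, the dark matter density per comoving volume has a limit.
\end{theorem}

The proof has six steps.

\paragraph{Step 1. Variables.}
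The coordinates (\ref{gauge}) are Gaussian coordinates for the metric $(m/m_0)^2g=s\phi^2g^J$, so they exist near any spacelike slice. We are free to choose the label $t_0$ of that slice. Let $e_0=N^{-1}\partial_t$, and let $e_I=e_I^i\partial_i$ be an orthonormal frame of the slices, Fermi transported along $e_0$:
\[
\nabla_0e_0=\nu_Ie_I,\quad \nabla_0e_I=\nu_Ie_0,\quad \nabla_Ie_0=k_{IJ}e_J,\quad \nabla_Ie_J=k_{IJ}e_0+\gamma_{IJK}e_K .
\]
Here $\nu_I=e_I\ln N=-\mu P_I$. We write $\Gamma$ for the collection $(\nu,k,\gamma)$. With bars for the geometry of the slices, the $3+1$ equations are
\begin{equation}
\begin{aligned}
e_0(e_I^i)&=-k_{IJ}e_J^i,\\
e_0\gamma_{IJK}&=-k_{IL}\gamma_{LJK}+\bar\nabla_Jk_{KI}-\bar\nabla_Kk_{JI}+\nu_Jk_{IK}-\nu_Kk_{IJ},\\
e_0k_{IJ}&=-(\tr k)k_{IJ}-\bar R_{IJ}+R_{IJ}+\bar\nabla_I\nu_J+\nu_I\nu_J,\\
e_0\tr k&=-k_{IJ}k_{IJ}-R_{00}+\bar\nabla_I\nu_I+\nu_I\nu_I .
\end{aligned}\label{adm}
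\end{equation}

Set $\tau=\ln(t/t_0)$, so that $\partial_\tau=tNe_0$, and rescale:
\begin{gather*}
E_I=te_I,\quad (\hat k,\hat\gamma,\hat P)=t(k,\gamma,P),\quad (\hat U,\hat\rho)=t^2(U,\rho_B),\quad \hat X=t^{3/2}X,\\
w=w_0e^{p\tau}W,\qquad \varsigma=t^2w_0^{-4}e^{-4p\tau}.
\end{gather*}
Here $X=(X_*,X_a)$ and $w_0>0$ is a constant. Thus $t^2T^R$ is $\varsigma$ times a function of $W$. Write $\hat k_{IJ}=h\delta_{IJ}+\Sigma_{IJ}$ with $\Sigma$ traceless. The variables that should decay are
\[
\cV=\big(E_I^i,\ \hat\gamma,\ \Sigma,\ h-p,\ \hat P_0-\lambda p,\ \hat U-p(3p-1),\ \hat P_I,\ y,\ \hat\rho,\ u_I,\ \varsigma,\ \hat X\big).
\]
We call $\cB=(\cV,W-e_0)$ the basic variables. All tensors are represented by their frame components, and Sobolev norms refer to the coordinates $x^i$. A ``smooth function'' may also depend smoothly on $t^{-1}\in[0,1]$.

\paragraph{Step 2. Equations for the basic variables.}
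The sign $\simeq$ means equality up to a finite sum $\cR$ of terms of the forms $\cV\cdot\cB$ and $E\cdot\partial_i\cB$, each multiplied by a smooth function of $\cB$. We use (\ref{coef}), (\ref{ein})--(\ref{dust}), (\ref{adm}) and $\nabla_0P_I=\nabla_IP_0$. Note that $\nu$ is quadratic in $\cV$, that $N-1=O(y)$, and that $\hat X$ enters the rescaled equations (\ref{ein}) and (\ref{sig}) only through $t^{-1}\hat X\hat X$. We find
\begin{equation}
\begin{aligned}
\partial_\tau(E,\hat\gamma,\hat P_I)&\simeq(1-p)(E,\hat\gamma,\hat P_I),&\qquad \partial_\tau\Sigma&\simeq(1-3p)\Sigma,\\
\partial_\tau u_I&\simeq-(1-\kappa\lambda)p\,u_I+\kappa\hat P_I,& \partial_\tau y&\simeq-2\kappa\lambda p\,y,\\
\partial_\tau\hat\rho&\simeq(2-3p-\kappa\lambda p)\hat\rho,& \partial_\tau\varsigma&=(2-4p)\varsigma .
\end{aligned}\label{low}
\end{equation}
Up to $\cR$ and to terms linear in $(y,\hat\rho,\varsigma)$, we also have
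\[
\partial_\tau h=h-h^2-\tfrac13\hat P_0^2+\tfrac13\hat U,\quad
\partial_\tau\hat P_0=(1-3h)\hat P_0+\lambda\hat U,\quad
\partial_\tau\hat U=(2-\lambda\hat P_0)\hat U .
\]
At the equilibrium $(p,\lambda p,p(3p-1))$, the Jacobian of these three equations is
\[
\begin{pmatrix}1-2p&-\frac23\lambda p&\frac13\\ -3\lambda p&1-3p&\lambda\\ 0&-\lambda p(3p-1)&0\end{pmatrix},
\]
with eigenvalues $-1$, $1-3p$ and $2-2p$. Fix $\delta>0$ such that
\[
2\delta<\min\{1,\ p-1,\ 2\kappa\lambda p,\ (1-\kappa\lambda)p\}.
\]
The linear system for all components of $\cV$ other than $\hat X$ has constant coefficients and is block triangular. Its propagator is therefore $O(e^{-2\delta\tau})$.

For the dark matter, (\ref{kg}) and $Nm=m_0$ give
\begin{gather}
\partial_\tau\Psi\simeq(im_0t-\omega)\Psi+d_0\overline\Psi,\qquad \Psi=\hat X_0+i\hat X_*,\label{psi}\\
\hat X_I=(mt)^{-1}\big[E_I\hat X_*-(\mu-\beta)\hat P_I\hat X_*\big]\simeq0,\label{xi}
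\end{gather}
where $\omega=\frac32(p-1)$ and $d_0=(\kappa\lambda-\frac32)p$. Assume that $t_0\ge\max(1,|d_0|/m_0)$, and put
\[
\Psi_1=e^{\omega\tau-im_0t}\Psi,\qquad \Psi_2=\Psi_1+\frac{d_0}{2im_0t}e^{-2im_0t}\overline{\Psi_1}.
\]
Then $\partial_\tau\Psi_2=O(t^{-1})\Psi_1+O(e^{\omega\tau})\cR$, with coefficients that are independent of $x^i$. By Gronwall's inequality,
\begin{equation}
e^{\omega\tau}\|\Psi(\tau)\|_{H^4}\le C\|\Psi(0)\|_{H^4}+C\int_0^\tau e^{\omega\tau'}\|\cR\|_{H^4}\,d\tau'.\label{osc}
\end{equation}
Moreover, $\Psi_1$ converges in $H^4$ if the integral stays bounded.

For the radiation, consider the terms of the rescaled $\nabla_{(a}w_{c)}$ that contain no derivative of $W$. At $\cV=0$ they add up to $pW^0g_{ac}$, which $A^{abc}$ annihilates. Hence
\begin{equation}
\partial_\tau W=\text{terms $\cV$ and $E\cdot\partial_iW$, times smooth functions of $\cB$}.\label{W}
\end{equation}

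\paragraph{Step 3. A symmetric hyperbolic system.}
The equations of step 2 lose a derivative. To estimate high derivatives we adjoin
\begin{gather*}
\Phi_{abd}=R_{abcd}u^c,\qquad D_{ab}=\nabla_au_b,\qquad Z_a=\nabla_uP_a,\\
Y_d=\nabla_dX,\qquad Q_{da}=\nabla_dw_a,\qquad S_{IJ}=\nabla_IP_J .
\end{gather*}
Their rescaled versions, marked by hats, carry the factor $t^2$ for $\Phi,Z,S$, the factor $t$ for $D$, the factor $t^{3/2}$ for $Y$, and the factor $t/(w_0e^{p\tau})$ for $Q$. Let $\cU=(\cB,\hat\Phi,\hat D,\hat Z,\hat Y,\hat Q)$. The tensor $\hat S$ is not included in $\cU$.

Two algebraic facts will be needed. First, the Riemann tensor $\Rm$ is determined by $\Phi$, $u$ and the Ricci tensor. Indeed, in a frame with time vector $u$, $\Phi$ gives the components with a time index. The purely spatial ones are fixed by their trace, since space has three dimensions. Second, the symmetric tensor $\nabla_aP_b$ is determined by $Z$, $S$ and $u$. With $v^I=u^I/u^0$,
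\begin{equation}
\nabla_0P_J=Z_J/u^0-v^IS_{IJ},\qquad \nabla_0P_0=(Z_0-v^IZ_I)/u^0+v^Iv^JS_{IJ}.\label{hess}
\end{equation}
We now list the evolution equations, writing $*$ for contractions with smooth coefficients.

(i) The basic variables other than $X$ obey transport equations with undifferentiated sources. For $k$ and $\gamma$ we use the structure equation $e_0\Gamma_I=e_I\Gamma_0+\Rm+\Gamma*\Gamma$, in which $\Gamma_0$ consists of $\nu=-\mu P$. For $P,u,w$ the sources are $\nabla P,D,Q$ and connection terms. The density $\rho_B$ is transported along $u$ by (\ref{dust}). For $E,y,U,\varsigma$ the statement is immediate.

(ii) Differentiation of (\ref{dust}) gives $\nabla_uD=D*D+\Rm+\nabla P+P*P+P*D$.

(iii) Differentiation of (\ref{rad}) gives $A^{abc}\nabla_aQ_{dc}=(\partial A/\partial w)*Q*Q+A*\Rm*w$. This is symmetric hyperbolic for each $d$.

(iv) From (\ref{sig}) and $\nabla_{[a}P_{b]}=0$,
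\[
\nabla^aZ_a=\nabla_uf+D*\nabla P+\Rm*P,\qquad \nabla_{[a}Z_{b]}=D*\nabla P+\Rm*P .
\]
The first equation and the $0I$ components of the second form a symmetric system. By (\ref{dust}), $\nabla_uf$ contains no derivative of $\rho_B$.

(v) The Bianchi identities give
\[
\nabla_{[e}\Phi_{ab]d}=\Rm*D,\qquad \nabla^a\Phi_{abd}=u^c(\nabla_cR_{bd}-\nabla_dR_{bc})+\Rm*D .
\]
For each $d$ these are Maxwell equations. We keep the six evolution equations relative to $u$: the first equation is contracted with $u^e$, and the second is projected orthogonally to $u$ in the index $b$. They form a symmetric hyperbolic system with coefficients smooth in $u$. Derivatives of $\rho_B$ enter the source only as
\[
(u_bu_d+\tfrac12g_{bd})\nabla_u\rho_B+\tfrac12u_b\nabla_d\rho_B .
\]
The first term is given by (\ref{dust}), and the projection removes the second.

(vi) Equations (\ref{kg}) contain the symmetric system
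\begin{gather*}
\nabla_0X_0-\nabla_IX_I=-mX_*+P*X,\qquad \nabla_0X_I-\nabla_IX_0=P*X,\\
\nabla_0X_*=mX_0+P*X .
\end{gather*}
Each $Y_d$ satisfies the same system, with additional sources $\mu mP*X$, $\nabla P*X$, $P*P*X$ and $\Rm*X$.

After rescaling, every source term is a smooth function of $(\cU,\hat S)$, except for the mass terms displayed in (vi). This follows from dimensional analysis for the terms without $X$ or $Y$. For the others, the common weight $t^{3/2}$ gives $t^3X*Y=\hat X*\hat Y$ and $t^2X*X=t^{-1}\hat X*\hat X$ in (i)--(v). In the equation for $\hat Y$ it turns $\mu mP*X$ into $\mu m\hat P*\hat X$, and the other additional sources acquire a factor $t^{-1}$. The mass terms have the coefficient $tNm=m_0t$. We obtain
\begin{equation}
\cA^0\partial_\tau\cU+\cA^IE_I^i\partial_i\cU=\mathcal G(\cU,\hat S)+m_0t\,\mathcal J\cU .\label{sh}
\end{equation}
The matrices $\cA^0,\cA^I$ are symmetric and smooth in $\cB$. The matrix $\cA^0$ is block diagonal, is positive for small $\cB$, and depends only on $u$ and $W$. The matrix $\mathcal J$ is constant and antisymmetric. It acts only on the blocks $\hat X,\hat Y$, where $\cA^0$ is the identity.

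Conversely, $\cU$ and $\hat S$ are smooth functions of $(\cB,E\cdot\partial_i\cB)$. For $\Rm$ this follows from the Gauss and Codazzi equations and (\ref{ein}). For the other variables we eliminate time derivatives with (\ref{sig})--(\ref{rad}). In $\hat Y_0$ the mass then appears in the bounded form $m\hat X$. The values $\cU_*,\hat S_*$ taken when $\cB\equiv0$ are constants.

\paragraph{Step 4. High-order estimate.}
Assume that on an interval $[0,\tau_1)$
\begin{equation}
\|\cV\|_{H^4}\le\ve e^{-\delta\tau},\qquad \|W-e_0\|_{H^4}\le\ve ,\label{boot}
\end{equation}
with $\ve$ small. By the last remark, $\cU-\cU_*$ and $\hat S-\hat S_*$ are $O(\ve)$ in $H^3\subset C^1$. For $n\ge4$ let $\|\psi\|_n^2=\sum_{|\iota|=n}\|\partial^\iota\psi\|_{L^2}^2$. Constants $C$ depend only on the parameters of the model, while $C_n$ may also depend on $n$. We use the Moser inequalities
\begin{align*}
\|G(\psi)\|_n&\le(C+C_n\|\psi-\psi_*\|_\infty)\|\psi\|_n,\\
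\|[\partial^\iota,\psi]\psi'\|_{L^2}&\le C_n\big(\|\partial\psi\|_\infty\|\psi'\|_{n-1}+\|\psi\|_n\|\psi'\|_\infty\big).
\end{align*}
In the first, $G$ is smooth and $\psi$ is near a constant $\psi_*$. The constant $C$ is independent of $n$ because it comes from the linearization of $G$ at $\psi_*$.

We first control $\hat S$ by an elliptic estimate. Since $\hat S_{IJ}=E_I\hat P_J+\hat\Gamma*\hat P$, we have $\|\hat S\|_{n-1}\le C_n\|\cU\|_n$. With $\Pi_J=\partial^\iota\hat P_J$ we also have
\[
\partial^\iota\hat S_{IJ}=E_I\Pi_J+r^\iota_{IJ},\qquad \Big(\sum_\iota\|r^\iota\|_{L^2}^2\Big)^{1/2}\le(C+C_n\ve)\|\cU\|_n .
\]
Now integrate the identity
\[
E_I\Pi_J\,E_J\Pi_I-(E_I\Pi_I)^2=E_I(\Pi_JE_J\Pi_I)-E_J(\Pi_JE_I\Pi_I)-\Pi_J[E_I,E_J]\Pi_I .
\]
We have $\partial_iE_I^i=O(\ve)$ and $[E_I,E_J]=(\hat\gamma_{IJK}-\hat\gamma_{JIK})E_K$. So the right-hand side contributes at most $C\ve\|\Pi\|_{L^2}\|E\Pi\|_{L^2}$. As $\hat S$ is symmetric, Young's inequality gives
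\[
\|\hat S\|_n\le C\|\tr\hat S\|_n+(C+C_n\ve)\|\cU\|_n .
\]
By (\ref{sig}) and (\ref{hess}), $\tr\hat S$ is a smooth function of $\cU$ plus $v^Iv^J\hat S_{IJ}$. The commutator inequality bounds the last term by $C\ve^2\|\hat S\|_n+C_n\ve\|\cU\|_n$. Absorbing the first part, we conclude that
\begin{equation}
\|\hat S\|_n\le(C+C_n\ve)\|\cU\|_n .\label{ell}
\end{equation}

Next let $\mathcal E_n=\sum_{|\iota|=n}\int\partial^\iota\cU\cdot\cA^0\partial^\iota\cU\,d^3x$. We multiply (\ref{sh}) by $(\cA^0)^{-1}$, apply $\partial^\iota$, and pair the result with $\cA^0\partial^\iota\cU$. The unbounded term $m_0t\mathcal J$ commutes with $\partial^\iota$, and it drops out by antisymmetry. This is the purpose of the gauge (\ref{gauge}).

The other terms are bounded as follows. By (i), $|\partial_\tau\cA^0|\le C$. Integration by parts produces $\partial_i(\cA^IE_I^i)=O(\ve)$. The commutator with $(\cA^0)^{-1}\cA^IE^i_I\partial_i$ is at most $C_n\ve\|\cU\|_n$. The source is at most $(C+C_n\ve)\|\cU\|_n$, by (\ref{ell}). Thus
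\begin{equation}
\partial_\tau\mathcal E_n\le(C_*+C_n\ve)\,\mathcal E_n\qquad\text{for every }n\ge4,\label{top}
\end{equation}
where $C_*\ge1$ does not depend on $n$ or $\ve$.

\paragraph{Step 5. Global existence.}
Fix $n\ge5$ with $(C_*+\omega)/(n-4)\le\delta$. Take $\ve$ so small that $C_n\ve\le1$ in (\ref{top}), and suppose that
\begin{equation}
\|\cB(0)\|_{H^{n+1}}\le\ve_0\ll\ve .\label{data}
\end{equation}
Under (\ref{boot}), estimate (\ref{top}) gives $\|\cB\|_{H^n}\le C_n\ve e^{C_*\tau}$. Interpolation between $H^4$ and $H^n$ then gives $\|\cB\|_{H^5}\le C_n\ve e^{\delta\tau}$.

The exact equation for the frame is
\begin{equation}
\partial_\tau E_I=(1-p)E_I+(p\,\delta_{IJ}-N\hat k_{IJ})E_J .\label{E}
\end{equation}
Its last coefficient is integrable in $\tau$ with values in the algebra $H^4$, so $\|E\|_{H^4}\le C\ve_0e^{-2\delta\tau}$. Every remainder of step 2 therefore obeys $\|\cR\|_{H^4}\le C_n\ve^2e^{-\delta\tau}$. We apply Duhamel's formula to the linear system of step 2, use (\ref{osc}) and (\ref{xi}) for $\hat X$, and then integrate (\ref{W}). The result is
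\[
e^{\delta\tau}\|\cV\|_{H^4}+\|W-e_0\|_{H^4}\le C_n(\ve_0+\ve^2).
\]
This is less than $\ve/2$ if first $\ve$ and then $\ve_0$ are chosen small, which improves (\ref{boot}).

If $\tau_1$ is finite, (\ref{top}) bounds the Sobolev norms of all orders on $[0,\tau_1)$. The frame remains invertible by (\ref{E}). The transport equations keep $y$ and $\rho_B$ positive, and $W$ stays timelike. So the solution induces smooth admissible data at $\tau_1$, and it can be continued. Hence (\ref{data}) implies that the solution exists and satisfies (\ref{boot}) for all $\tau\ge0$.

It remains to arrange (\ref{data}). On a late slice of the given Robertson-Walker solution, choose $t_0=p/H$ and $w_0=\rho_R^{-1/4}$. Then $h=p$, $W=e_0$, and the remaining non-zero variables are $y$ and
\[
E_I^i=\frac{p\,\delta_I^i}{aH},\quad \hat P_0=px,\quad (\hat U,\hat\rho,\varsigma)=3p^2(\Omega_U,\Omega_B,\Omega_R),\quad |\hat X|^2=\frac{2p^3\rho_\chi}{H^3}.
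\]
Theorem 1 gives $H=a^{-\lambda^2/2+o(1)}$. As $\lambda^2<2$, we have $aH\to\infty$, and $\rho_\chi/H^3\to0$ by (\ref{dil}). So $\cB\to0$ and $t_0\to\infty$ as the slice moves to the future. Fix a slice on which the norm in (\ref{data}) is below $\ve_0/2$ and $t_0$ is large enough. By continuous dependence, the developments of all sufficiently close data reach a slice on which (\ref{data}) holds, the initial frame being obtained by orthonormalizing $\partial_i$.

\paragraph{Step 6. Asymptotics.}
Statement (b) follows from (\ref{E}). The limits of $k$ and of the densities follow from (\ref{boot}). By (ii) and (\ref{hess}), $t\vartheta$ and $t^2u(\vartheta)$ are smooth functions of $(\cU,\hat S)$. When they are expressed through $\cB$, the variable $W$ appears only with a factor $\varsigma$. So they converge uniformly to their values at $\cV\equiv0$, which are $3p(1-\kappa\lambda)$ and $-3p(1-\kappa\lambda)$. Since $t\beta\,u\cdot P\to\kappa\lambda p$, formula (\ref{q}) gives $q\to q_\infty$. This proves (a).

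For (c), observe that the remainder in (\ref{psi}) and the right-hand side of (\ref{xi}) are linear in $\hat X$. In $H^4$ they are at most
\[
Ce^{-\delta\tau}\|\hat X\|_{H^4}+Ce^{-2\delta\tau}\|\hat X\|_{H^5}.
\]
Suppose that $\|\hat X\|_{H^4}=O(e^{-\varrho\tau})$ with $0<\varrho\le\omega$. By interpolation and the choice of $n$, $\|\hat X\|_{H^5}=O(e^{-(\varrho-\delta)\tau})$. The bound above is then $O(e^{-(\varrho+\delta)\tau})$. By (\ref{osc}), $\varrho$ can be replaced by $\min(\varrho+\delta/2,\omega)$, and finitely many repetitions give $\varrho=\omega$. The integral in (\ref{osc}) is then bounded, so $\Psi_1$ converges, and $e^{\omega\tau}\hat X_I\to0$. This is (c).

Finally, take a future directed causal geodesic of $g^J$ with affine parameter $l$, and let $\pi=F^{-1}dx/dl$. Then $g(\pi,\pi)=-c/F$ for a constant $c\ge0$, and $\nabla_\pi\pi=c\beta P/F$. Its energy $\pi^0$ obeys
\[
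\nabla_\pi(\pi^0)=-c\beta P_0/F-\pi^0\nu_I\pi^I-k_{IJ}\pi^I\pi^J\le|\nu|(\pi^0)^2,
\]
because $P_0$ and $k$ are positive. So $d\ln\pi^0/dt\le N|\nu|=O(t^{-1-\delta})$, and $\pi^0$ is bounded. From $\partial_\tau\ln y=-2\kappa\lambda p+O(e^{-\delta\tau})$ and $2\kappa\lambda p=4/(\alpha+4)$ we get $F=O(t^{4/(\alpha+4)})$. The slices are compact, so $t\to\infty$ along an inextendible geodesic. The integral $l=\int N\,dt/(F\pi^0)$ diverges, since $4/(\alpha+4)<1$. This completes the proof of Theorem 2. \hfill$\square$

\section{Final remarks and conclusions}

The two non-minimal couplings used for pressureless dark matter in \cite{BK} lie on opposite sides of the threshold, which is $|\xi|=18/61$ for the exponent $\alpha=1/3$ adopted there. For $\xi=-0.2$ every expanding solution has $q\to-29/120$, and Theorem 2 applies. For $\xi=-0.3$, the case that stayed closest to the $\Lambda$CDM distances, every expanding solution has $q\to1/90$. Its acceleration is therefore transient. Both theorems also cover arbitrarily small negative couplings.

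The argument of section 4 is not tied to the particular functions (\ref{coef}). It also applies with $F=1$, $U\propto e^{-\lambda\sigma}$, constant $m$ and $\beta=\mu=0$, in which case the variable $y$ is not needed. So, on $\mathbb T^3$, the stability of power-law inflation \cite{Ri09} persists for every $p>1$ when a massive Klein-Gordon field, dust and radiation are added, for data satisfying (\ref{data}).

We have not treated $\xi\ge0$ or the thermodynamic pressure model of \cite{BK}. At $\lambda^2=2$ we know only that $q\to0$ in the homogeneous case. No stability is claimed for $\lambda^2\ge2$, and we do not expect it with this matter content, because a radiation fluid already forms shocks on fixed non-accelerating backgrounds \cite{Speck}. The perturbations in Theorem 2 are small and do not describe collapsed structures. Our results concern the future, so present-day observables still depend on the initial conditions, and we make no comparison with data.

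In summary, for $\xi<0$ and $|\xi|(\alpha^2+8\alpha+4)<2$ we have proved that: (a) all expanding flat Robertson-Walker solutions reach the same accelerated state, with the deceleration parameter (\ref{qinf}); (b) small inhomogeneous perturbations of those with baryons and radiation reach it as well, are future complete, and leave a frozen distribution of dark matter. When the inequality is reversed, no expanding flat Robertson-Walker solution accelerates forever.

\end{document}
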